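\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\JJ}{\boldsymbol{J}}
\newcommand{\pp}{\boldsymbol{\varphi}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Wo}{\mathring{W}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\head}[1]{\medskip{\bfseries #1}}
\newcommand{\stage}[1]{\smallskip{\itshape #1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\huge Solvability of the equations of multi-velocity viscous compressible mixtures with a non-triangular viscosity matrix}
\end{center}

\medskip

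\begin{center}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\medskip

\begin{center}
{\bfseries Abstract}
\end{center}

\begin{center}
\begin{minipage}{115mm}
We study three-dimensional barotropic flows of a mixture in which every component has its own density, velocity and pressure, and the components are coupled through viscosity matrices. For two components with a common adiabatic exponent $\gamma$, and for every symmetric positive definite matrix of total viscosities, we prove the existence of weak solutions with large data: globally in time if $\gamma>3/2$, and in the steady polytropic case if $\gamma>5/3$. Earlier theorems required this matrix to be triangular, and hence diagonal if symmetric. Any number of components is allowed under an algebraic condition on the matrix. An example shows that the compactness of steady approximate solutions fails when the exponents differ.
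\end{minipage}
\end{center}

\newpage

\tableofcontents

\bigskip

\section{Introduction}

\noindent\indent In the theory of homogeneous mixtures \cite{raj}, each component has its own density and velocity, and the viscous stress in one component depends on the strain rates of all of them. The two viscosity coefficients thus become matrices. For a single fluid, weak solutions with large data were constructed by Lions \cite{lions} and, for adiabatic exponents $\gamma>3/2$, by Feireisl, Novotn\'y and Petzeltov\'a \cite{fnp}; the recent preprints \cite{hpz}, \cite{lz} lower this threshold. The obstacle to a similar theory for mixtures is the off-diagonal part of the matrix $\mathbf N$ of total viscosities. It brings the products $\rho_i\dv\uu_j$, $i\ne j$, into the method of effective viscous flux, and the continuity equations say nothing about them.

Frehse, Goj and M\'alek \cite{fgm} and Frehse and Weigant \cite{fw} treated models without inertial terms. For the complete steady equations, with heat conduction and $\gamma>3$, weak solutions were obtained by Kucher, Mamontov and Prokudin \cite{kmp} and by Mamontov and Prokudin \cite{source} when $\mathbf N$ is triangular, so that the densities can be handled one at a time. The paper \cite{source}, which is our starting point, asks whether the method can work for general matrices. The question is discussed further in \cite{france} and \cite[section 2]{survey}. As is pointed out there, physics requires $\mathbf N$ to be symmetric, and a symmetric triangular matrix is diagonal. General matrices were subsequently admitted in a modified model, in which all components are transported by one average velocity and have one pressure \cite{mp17}, \cite{mp18}. Dissipative solutions of an unsteady heat-conducting problem were constructed in \cite{mp21}. We know of no large-data existence theorem for weak solutions of the original multidimensional model with a non-triangular matrix $\mathbf N$.

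We prove such theorems for barotropic flows, both unsteady and steady. For two components they cover every symmetric positive definite matrix $\mathbf N$, with no smallness of the coupling. The pressures must have a common exponent $\gamma$: asymptotically in the unsteady problem, and exactly in the steady one. We also show that the steady compactness theorem becomes false for unequal exponents, and for the pressure law of \cite{source} at constant temperature, as soon as $\mathbf N$ is symmetric and not diagonal. The answer to the question in \cite{source} therefore depends on the equation of state.

The main new tool is a measure of the oscillations of a density,
$$\FF=\inf_{r>0}\overline{\Phi(\rho,r)},\qquad \Phi(z,r)=\int_r^z (z^\gamma-w^\gamma)^{[1/\gamma]}\,\frac{dw}{w},$$
where the bar denotes a weak limit and $y^{[a]}=|y|^a\operatorname{sgn}y$. At the optimal $r$, the divergence of the limit velocity drops out of the equation for $\FF$. This allows us to add the equations for different components, although they are transported by different velocities. A defect measure that is homogeneous of degree one, namely $(\overline{\rho^\gamma}-\rho^\gamma)^{1/\gamma}$, was used earlier by Bresch and Burtea \cite{bb} for a single anisotropic fluid. The description of density oscillations by Young measures is also well known (see \cite{ps}). The regularizations below follow \cite{fnp} and \cite{source}.

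We use the following notation: $(\boldsymbol a\otimes\boldsymbol b)_{kl}=a_kb_l$, $(\dv{\mathbb A})_k=\sum_l\partial_lA_{kl}$, $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$. For a function $b$ of the density we put
$$\widehat b(z)=zb'(z)-b(z).$$
The operators $\nabla$, $\dv$ and $\Delta$ act in the space variables, and $\Delta^{-1}$ is the Newtonian potential of a function extended by zero. The indices $i,j$ number the components. Lebesgue measure is omitted in integrals.

\section{Statement of the problems and the main results}

\noindent\indent Let $\Omega\subset\RR^3$ be a bounded domain with $\partial\Omega\in C^3$, let $T>0$, and put $Q=(0,T)\times\Omega$. The densities $\rho_i\ge0$ and velocities $\uu_i$ of the $N\ge2$ components obey the equations
\begin{gather}
\partial_t\rho_i+\dv(\rho_i\uu_i)=0,\label{cont}\\
\partial_t(\rho_i\uu_i)+\dv(\rho_i\uu_i\otimes\uu_i)+\nabla p_i(\rho_i)+\sum_jL_{ij}\uu_j=\rho_i\ff_i+\JJ_i,\label{mom}
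\end{gather}
with $\uu_i=0$ on $\partial\Omega$. Here the forces $\ff_i$ are given, and
$$L_{ij}=-(\lambda_{ij}+\mu_{ij})\nabla\dv-\mu_{ij}\Delta,\qquad \JJ_i=\sum_jd_{ij}(\uu_j-\uu_i),$$
with constant coefficients, $d_{ij}=d_{ji}\ge0$. Problem ${\mathcal U}$ is this system with the initial values $\rho_{0i}$ and $\rho_{0i}\uu_{0i}$ of $\rho_i$ and $\rho_i\uu_i$. Problem ${\mathcal S}$ is the time-independent system with prescribed masses $\int_\Omega\rho_i={\mathcal M}_i>0$.

The pressures are assumed to satisfy
\begin{equation}\label{press}
p_i\in C^1[0,\infty),\quad p_i(0)=0,\quad p_i'\ge0,\quad \lim_{z\to\infty}\frac{p_i'(z)}{\gamma z^{\gamma-1}}=k_i\in(0,\infty).
\end{equation}
We set $H_i(z)=z\int_1^zp_i(w)w^{-2}dw$. The matrices $\mathbf M=\{\mu_{ij}\}$ and $\mathbf N=\{\nu_{ij}\}$, where $\nu_{ij}=\lambda_{ij}+2\mu_{ij}$, need not be symmetric, but their quadratic forms are positive definite:
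\begin{equation}\label{pos}\mathbf M>0,\qquad\mathbf N>0.\end{equation}
The dissipation
\begin{multline*}
{\mathcal A}(\uu)=\sum_{i,j}\int_\Omega\Big(\mu_{ij}\operatorname{curl}\uu_i\cdot\operatorname{curl}\uu_j\\
+\nu_{ij}\dv\uu_i\dv\uu_j+\frac{d_{ij}}2|\uu_i-\uu_j|^2\Big)
\end{multline*}
is then coercive on $\Wo^1_2(\Omega)$. Finally, we impose a condition on $\mathbf A=\{a_{ij}\}=\mathbf N^{-1}$: there are $c_1,\dots,c_N>0$ such that
\begin{equation}\label{accr}
\sum_{i,j}c_ia_{ij}\,y_i^{[1/\gamma]}y_j>0\quad\text{for all }y\in\RR^N\setminus\{0\}.
\end{equation}
For a binary mixture with symmetric $\mathbf N$ this is no restriction.

\head{Lemma 2.1.} {\it Let $\mathbf N>0$, and let $\mathbf G$ have the entries $|a_{ij}|/a_{ii}$ off the diagonal and zeros on it. If the spectral radius of $\mathbf G$ is less than one, then \eqref{accr} holds for all $\gamma>1$. This is so for all triangular $\mathbf N$. For $N=2$ it is so whenever $|\nu_{12}\nu_{21}|<\nu_{11}\nu_{22}$, and in particular for all symmetric $\mathbf N$.}

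\head{Proof.} The vectors $x=\sum_{k\ge0}\mathbf G^k\mathbf 1$ and $x'=\sum_{k\ge0}(\mathbf G^T)^k\mathbf 1$, where $\mathbf 1=(1,\dots,1)$, are positive and satisfy $\mathbf Gx<x$, $\mathbf G^Tx'<x'$. Hence the matrix $B_{ij}=x_i'a_{ij}x_j/a_{ii}$ is strictly diagonally dominant by rows and by columns. With $y_j=x_jt_j$ and $c_i=x_i'x_i^{-1/\gamma}/a_{ii}$, the sum in \eqref{accr} becomes $\sum B_{ij}t_i^{[1/\gamma]}t_j$. It is positive because
$$(\gamma+1)|t_i|^{1/\gamma}|t_j|\le|t_i|^{1+1/\gamma}+\gamma|t_j|^{1+1/\gamma}.$$
If $\mathbf N$ is triangular, then $\mathbf G$ is nilpotent. If $N=2$, the square of its spectral radius is $|\nu_{12}\nu_{21}|/(\nu_{11}\nu_{22})$. $\square$

\medskip
For a function $B$ on $Q$ with a prescribed initial value $B_0$ we write
$$\DD_{\uu}B=\partial_tB+\dv(B\uu).$$
Relations containing $\DD_{\uu}$ are understood in the sense of distributions on $(-\infty,T)\times\RR^3$, with $B=B_0$ on $(-\infty,0)\times\Omega$ and with all functions otherwise extended by zero outside $Q$. They thus include the initial and boundary conditions.

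\head{Definition 2.2.} {\it A weak solution of Problem ${\mathcal U}$ consists of non-negative functions $\rho_i\in L_\infty(0,T;L_\gamma(\Omega))$ and fields $\uu_i\in L_2(0,T;\Wo^1_2(\Omega))$ with the following properties.
\begin{enumerate}
\item[$({\mathcal U}1)$] The equation $\DD_{\uu_i}b(\rho_i)=-\widehat b(\rho_i)\dv\uu_i$ holds, with the initial value $b(\rho_{0i})$, for $b(z)=z$ and for every $b\in C^1[0,\infty)$ that is constant for large $z$.
\item[$({\mathcal U}2)$] The equations \eqref{mom}, with the initial momenta $\rho_{0i}\uu_{0i}$, hold as integral identities with test fields in $C_0^\infty([0,T)\times\Omega)$.
\item[$({\mathcal U}3)$] The energy $E=\sum_i\int_\Omega(\frac12\rho_i|\uu_i|^2+H_i(\rho_i))$ satisfies, for almost all $t$,
$$E(t)+\int_0^t{\mathcal A}(\uu)\le E_0+\sum_i\int_0^t\!\!\int_\Omega\rho_i\ff_i\cdot\uu_i,$$
where $E_0$ is the energy of the initial data.
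\end{enumerate}
A weak solution of Problem ${\mathcal S}$ consists of non-negative $\rho_i\in L_{6\gamma/5}(\Omega)$ with masses ${\mathcal M}_i$ and of $\uu_i\in\Wo^1_2(\Omega)$ satisfying the steady equations \eqref{cont} and \eqref{mom} with test functions in $C^\infty(\overline\Omega)$ and $C_0^\infty(\Omega)$, respectively.}

\medskip
Our main results are the next two theorems.

\head{Theorem 2.3.} {\it Let $\gamma>3/2$ and let \eqref{press}--\eqref{accr} hold. Then Problem ${\mathcal U}$ has a weak solution for all $T>0$, all $\ff_i\in L_\infty(Q)$, and all initial data with $0\le\rho_{0i}\in L_\gamma(\Omega)$ and $\sqrt{\rho_{0i}}\,\uu_{0i}\in L_2(\Omega)$.}

\head{Theorem 2.4.} {\it Let $\gamma>5/3$, $p_i(z)=k_iz^\gamma$ with $k_i>0$, and let \eqref{pos} and \eqref{accr} hold. Then Problem ${\mathcal S}$ has a weak solution for all $\ff_i\in L_\infty(\Omega)$ and ${\mathcal M}_i>0$.}

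\medskip
Both follow from one compactness statement, Theorem 5.1, which concerns solutions of equations with a small diffusion of the densities. Its proof applies equally on a torus. The next result shows that its hypothesis on the pressures in the steady case cannot be dropped.

\head{Proposition 2.5.} {\it Let $N=2$, let \eqref{pos} hold, and let $\nu_{12}\nu_{21}>0$. Suppose that either $p_i(z)=z^{\gamma_i}$ with distinct $\gamma_1,\gamma_2>1$, or $p_1(z)=p_2(z)=z^\gamma+z$ with $\gamma>1$. Then on some flat three-dimensional torus there are smooth solutions $(\rho_i^n,\uu_i^n)$ of the steady equations \eqref{mom}, with forces $\ff_i^n$, and of
$$\dv(\rho_i^n\uu_i^n)=\varepsilon_n\Delta\rho_i^n+h_i^n,\qquad 0<\varepsilon_n\to0,$$
such that $\rho_i^n$, $1/\rho_i^n$, $\sqrt{\varepsilon_n}\nabla\rho_i^n$, $\uu_i^n$, $\nabla\uu_i^n$, $\ff_i^n$ and $h_i^n/\varepsilon_n$ are uniformly bounded, but no subsequence of $(\rho_1^n,\rho_2^n)$ converges in $L_1$.}

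\head{Remark 2.6.} {\it Theorem 2.3 does cover the law $z^\gamma+z$. Proposition 2.5 is a failure of compactness, and does not assert that solutions fail to exist. We leave open the existence problem for unequal exponents, for the heat-conducting model of \cite{source} with non-triangular $\mathbf N$, and for matrices violating \eqref{accr}.}

\medskip
We now introduce the regularized problems. Let $\varepsilon,\delta\in(0,1]$, $\beta=\gamma+6$, and
$$P_i(z)=p_i(z)+\delta z^\beta,\qquad H_{i\delta}(z)=H_i(z)+\frac{\delta z^\beta}{\beta-1},$$
so that $H_{i\delta}''=P_i'/z$. In both problems $\uu_i=0$ and $\nabla\rho_i\cdot\boldsymbol n=0$ on $\partial\Omega$. Problem ${\mathcal U}_{\varepsilon\delta}$ is
\begin{gather}
\partial_t\rho_i+\dv(\rho_i\uu_i)=\varepsilon\Delta\rho_i,\label{conte}\\
\begin{split}\partial_t(\rho_i\uu_i)+\dv(\rho_i\uu_i\otimes\uu_i)&+\nabla P_i(\rho_i)+\sum_jL_{ij}\uu_j\\
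&=\rho_i\ff_i+\JJ_i-\varepsilon(\nabla\rho_i\cdot\nabla)\uu_i.\end{split}\label{mome}
\end{gather}
Its initial data $\rho_{0i}^\delta>0$ and $\uu_{0i}^\delta$ are smooth, with $\rho_{0i}^\delta$ constant and $\uu_{0i}^\delta$ zero near $\partial\Omega$. We choose them with bounded energies and so that, as $\delta\to0$,
$$\rho_{0i}^\delta\to\rho_{0i}\ \text{in }L_\gamma,\qquad \delta\int_\Omega(\rho_{0i}^\delta)^\beta\to0,\qquad \sqrt{\rho_{0i}^\delta}\,\uu_{0i}^\delta\to\sqrt{\rho_{0i}}\,\uu_{0i}\ \text{in }L_2.$$
Problem ${\mathcal S}_{\varepsilon\delta}$ is
\begin{gather}
\dv(\rho_i\uu_i)=\varepsilon\Delta\rho_i+h_i,\qquad h_i=\varepsilon({\mathcal M}_i/|\Omega|-\rho_i),\label{conts}\\
\begin{split}\dv(\rho_i\uu_i\otimes\uu_i)&+\nabla P_i(\rho_i)+\sum_jL_{ij}\uu_j\\
&=\rho_i\ff_i+\JJ_i+\tfrac12\uu_i\dv(\rho_i\uu_i).\end{split}\label{moms}
\end{gather}
These problems are solved in section 3 by standard means. Section 4 deals with the effective viscous fluxes. The central argument is in section 5, and the proofs of the theorems are completed in section 6. Section 7 contains the example.

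\section{Solvability of the regularized problems and a priori estimates}

\noindent\indent We first list the properties of approximate solutions that the compactness argument will use.

\head{Definition 3.1.} {\it Let \eqref{press} hold with $\gamma>3/2$. A sequence $(\rho_i^n,\uu_i^n)$ on $Q$, with $\rho_i^n\ge0$ and initial densities $\rho_{0i}^n\ge0$, is admissible if the following conditions hold for some $s>1$ and some $\varepsilon_n\ge0$.
\begin{enumerate}
\item[$(A1)$] The sequences $\uu_i^n$, $\rho_i^n$, $\rho_i^n|\uu_i^n|^2$ and $\rho_{0i}^n$ are bounded in $L_2(0,T;\Wo^1_2)$, $L_\infty(0,T;L_\gamma)$, $L_\infty(0,T;L_1)$ and $L_\gamma(\Omega)$, respectively, and
\begin{equation}\label{grad}\varepsilon_n\int_Q(1+\rho_i^n)^{-1/2}|\nabla\rho_i^n|^2\le C.\end{equation}
\item[$(A2)$] The sequence $p_i(\rho_i^n)$ is bounded in $L_{s,{\rm loc}}(Q)$.
\item[$(A3)$] For every $b\in C^2[0,\infty)$ that is affine for large $z$,
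\begin{multline}\label{ren}
\DD_{\uu_i^n}b(\rho_i^n)=-\widehat b(\rho_i^n)\dv\uu_i^n-\varepsilon_nb''(\rho_i^n)|\nabla\rho_i^n|^2\\
+\dv(b'(\rho_i^n)\,\varepsilon_n\nabla\rho_i^n)+b'(\rho_i^n)h_i^n,
\end{multline}
where $\varepsilon_n\nabla\rho_i^n\to0$ and $h_i^n\to0$ in $L_2(Q)$.
\item[$(A4)$] The left-hand side of \eqref{mom}, evaluated on the sequence, equals $\boldsymbol g_i^n+\dv{\mathbb E}_i^n$ in $Q$, where $\boldsymbol g_i^n$ is bounded in $L_1(Q)$ and ${\mathbb E}_i^n\to0$ in $L_{s,{\rm loc}}(Q)$.
\end{enumerate}
The sequence is steady if it does not depend on $t$ and $\rho_{0i}^n=\rho_i^n$.}

\head{Lemma 3.2.} {\it Under the assumptions of Theorem 2.3, Problem ${\mathcal U}_{\varepsilon\delta}$ has a solution satisfying \eqref{ren} with $h_i=0$, the equations \eqref{mome} in the sense of $({\mathcal U}2)$, and the inequality $({\mathcal U}3)$ with $H_{i\delta}$ in place of $H_i$. The bounds $(A1)$, and a bound for $P_i(\rho_i)$ in $L_\infty(0,T;L_1)$, hold uniformly in $\varepsilon$ and $\delta$. For fixed $\delta$ and $\varepsilon\to0$, the solutions form an admissible sequence for the pressures $P_i$ and the exponent $\beta$, with $s=1+1/\beta$.}

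\head{Proof.} {\itshape Stage 1: Galerkin approximations.} We follow \cite[section 2]{fnp}. Take increasing finite-dimensional spaces $X_k\subset C_0^\infty(\Omega)^3$ whose union is dense in $\Wo^3_2(\Omega)$. For $\uu_i\in C([0,T];X_k)$, the Neumann problem for \eqref{conte} has a unique classical solution. It lies between positive constants determined by $\rho_{0i}^\delta$ and $\int_0^T\|\dv\uu_i\|_{L_\infty}$, and it is a locally Lipschitz function of $\uu_i$ with values in $C([0,T];W^1_2)$ \cite[Lemma 2.2]{fnp}. The forms $\int_\Omega\rho_i\vv\cdot\boldsymbol w$ on $X_k$ are therefore invertible, and the projections of \eqref{mome} onto $X_k$ are locally solvable by contraction. Testing with $\uu_i$ and summing, we find
\begin{equation}\label{energy}
\frac{dE_\delta}{dt}+{\mathcal A}(\uu)+\varepsilon\sum_i\int_\Omega H_{i\delta}''(\rho_i)|\nabla\rho_i|^2=\sum_i\int_\Omega\rho_i\ff_i\cdot\uu_i,
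\end{equation}
where $E_\delta$ is the energy with $H_{i\delta}$ in place of $H_i$. The masses are conserved. Thus Gronwall's lemma bounds $E_\delta$ and the time integrals of both dissipative terms independently of $k,\varepsilon,\delta$, and the solution extends to $[0,T]$. We also have
\begin{equation}\label{ltwo}
\|\rho_i(T)\|_{L_2}^2+2\varepsilon\int_Q|\nabla\rho_i|^2=\|\rho_{0i}^\delta\|_{L_2}^2-\int_Q\rho_i^2\dv\uu_i\le C(\delta).
\end{equation}

\stage{Stage 2: the limit $k\to\infty$.} By \eqref{energy}, $\rho_i^{\beta/2}$ is bounded in $L_\infty(0,T;L_2)\cap L_2(0,T;W^1_2)$. So $\rho_i$ is bounded in $L_{5\beta/3}(Q)$ and $\rho_i\uu_i$ in $L_2(Q)$. By \eqref{conte}, \eqref{ltwo} and the Aubin--Lions lemma, a subsequence of the densities converges strongly in $L_\beta(Q)$. The limit belongs to $L_2(0,T;W^1_2)$ and has its time derivative in the dual space. It therefore satisfies \eqref{ren} and the identity in \eqref{ltwo}. The right-hand sides of this identity converge, so $\nabla\rho_i$ converges strongly in $L_2(Q)$, which identifies the last term of \eqref{mome}.

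The Galerkin equations now show that $\int_\Omega\rho_i\uu_i\cdot\boldsymbol w$ is equicontinuous in $t$ for each $\boldsymbol w\in\bigcup X_k$. Since $\rho_i\uu_i$ is bounded in $L_\infty(0,T;L_{2\beta/(\beta+1)})$, it converges in $C([0,T];W_2^{-1})$. This identifies the convective term. The coupling terms are linear, and the energy bounds persist by lower semicontinuity.

\stage{Stage 3: the remaining estimates.} Since $\gamma>3/2$, there is $z_0$ such that $H_{i\delta}''(z)\ge c(1+z)^{-1/2}$ for $z\ge z_0$. The part of \eqref{grad} over $\{\rho_i>z_0\}$ is thus bounded by \eqref{energy}. To bound the rest, integrate \eqref{ren} over $Q$ with a convex $b$ such that $b''=1$ on $[0,z_0]$, and note that $b'$ and $\widehat b$ are bounded.

Fix $\delta$. Then $\varepsilon\nabla\rho_i\to0$ in $L_2(Q)$ by \eqref{ltwo}. Test \eqref{mome} with $\pp=\zeta\nabla\Delta^{-1}\rho_i$, where $0\le\zeta\in C_0^\infty(Q)$. Uniformly in $\varepsilon$, this field is bounded in $L_\infty(0,T;W^1_\beta)\subset L_\infty(Q)$, and $\partial_t\pp$ is bounded in $L_2(Q)$ by \eqref{conte}. Moreover, $\rho_i\uu_i$ is bounded in $L_2(Q)$ and $\rho_i\uu_i\otimes\uu_i$ in $L_1(0,T;L_2)$. Hence $\int_Q\zeta P_i(\rho_i)\rho_i\le C(\delta,\zeta)$, which gives $(A2)$. $\square$

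\head{Lemma 3.3.} {\it Under the assumptions of Theorem 2.4, there are $\varepsilon_n,\delta_n\to0$ and solutions of Problems ${\mathcal S}_{\varepsilon_n\delta_n}$ in $W^2_6(\Omega)$ that form a steady admissible sequence for the pressures $p_i$. The densities have masses ${\mathcal M}_i$ and are bounded in $L_{6\gamma/5}(\Omega)$. In $(A4)$ we have $\boldsymbol g_i^n-\rho_i^n\ff_i-\JJ_i^n\to0$ in $L_1$.}

\head{Proof.} We write $\|\cdot\|_a$ for the norm in $L_a(\Omega)$ and $\rho=(\rho_1,\dots,\rho_N)$.

\stage{Stage 1: solvability.} For $\uu_i\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$, the Neumann problem for \eqref{conts} has a unique solution in $W^2_6(\Omega)$. It is positive, has mass ${\mathcal M}_i$, and depends continuously and boundedly on $\uu_i$ (see \cite{ns} and \cite[section 4]{source}). By \eqref{pos}, the operator $\uu\mapsto\{\sum_jL_{ij}\uu_j-\JJ_i\}$ with Dirichlet conditions is coercive and strongly elliptic, so its inverse maps $L_a$ to $W^2_a$ for $1<a<\infty$ \cite{adn}. Applying this inverse to the other terms of \eqref{moms}, we obtain an equation $\uu=\Psi(\uu)$ with $\Psi$ completely continuous in $C^1(\overline\Omega)$.

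If $\uu=\lambda\Psi(\uu)$ with $0<\lambda\le1$, then
\begin{equation}\label{energys}
\frac{{\mathcal A}(\uu)}\lambda+\sum_i\int_\Omega\big(\varepsilon H_{i\delta}''(\rho_i)|\nabla\rho_i|^2-H_{i\delta}'(\rho_i)h_i\big)=\sum_i\int_\Omega\rho_i\ff_i\cdot\uu_i.
\end{equation}
By convexity, $-\int_\Omega H_{i\delta}'(\rho_i)h_i$ is non-negative and is at least $\varepsilon(c\delta\|\rho_i\|_\beta^\beta-C)$. Consequently
\begin{equation}\label{velo}\|\uu\|_{W^1_2}\le C\|\rho\|_{6/5}\le C\|\rho\|_2^{1/3},\end{equation}
with $C$ independent of $\lambda,\varepsilon,\delta$, and $\|\rho\|_\beta\le C(\varepsilon,\delta)$. The elliptic estimate $\|\rho_i\|_{W^1_6}\le C(\varepsilon)(1+\|\rho_i\|_\infty\|\uu_i\|_6)$ and interpolation with the mass then bound $\rho_i$ in $W^1_6$. The momentum equations give bounds for $\uu$ successively in $W^2_{3/2}$, $W^2_2$ and $W^2_6$. The Leray--Schauder theorem yields a solution.

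\stage{Stage 2: estimates for fixed $\delta$.} We have $\rho_i\le2{\mathcal M}_i/|\Omega|$ on at least half of $\Omega$. Ne\v cas' inequality, which bounds a function minus its mean in $L_a$ by its gradient in $W_a^{-1}$, therefore gives
\begin{equation}\label{necas}\|P_i(\rho_i)\|_a\le C(a)\big(1+\|\nabla P_i(\rho_i)\|_{W_a^{-1}}\big),\qquad 1<a<\infty.\end{equation}
The two convective terms in \eqref{moms} combine into $\frac12\dv(\rho_i\uu_i\otimes\uu_i)+\frac12\rho_i(\uu_i\cdot\nabla)\uu_i$, whose norm in $W_2^{-1}$ is at most $C\|\rho_i\|_6\|\uu_i\|_{W^1_2}^2$. Taking $a=2$, we get $\delta\|\rho\|_{2\beta}^\beta\le C(1+\|\rho\|_6)^3$. Thus $\|\rho\|_{2\beta}$ and $\|\uu\|_{W^1_2}$ are bounded uniformly in $\varepsilon$. Testing \eqref{conts} with $\rho_i$ bounds $\varepsilon\|\nabla\rho_i\|_2^2$ as well. For $\delta_n=1/n$ we can therefore choose $\varepsilon_n\le1/n$ with
$$(1+\|\uu\|_{W^1_2})(\|\varepsilon_n\nabla\rho_i\|_2+\|h_i\|_2)\le1/n.$$

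\stage{Stage 3: uniform estimates.} In the identity
$$\uu_i\dv(\rho_i\uu_i)=\dv(\uu_i\otimes\varepsilon_n\nabla\rho_i)-(\varepsilon_n\nabla\rho_i\cdot\nabla)\uu_i+h_i\uu_i,$$
the tensor tends to zero in $L_{3/2}$ and the last two terms tend to zero in $L_1\subset W^{-1}_{6/5}$. Since $6\gamma/5>2$, the inequalities \eqref{necas} with $a=6/5$ and \eqref{velo} give
$$\|\rho\|_2^\gamma\le C\sum_i\|P_i(\rho_i)\|_{6/5}\le C\big(1+\|\uu\|_{W^1_2}+\|\rho\|_2\|\uu\|_6^2\big)\le C\big(1+\|\rho\|_2^{5/3}\big).$$
As $\gamma>5/3$, all these norms are bounded. The functions $\delta_n\rho_i^\beta$ tend to zero in measure, and hence in $L_s$ for $s<6/5$. Finally, \eqref{grad} follows from \eqref{energys} as in stage 3 of the previous proof. $\square$

\section{Communicative relations for the effective viscous fluxes}

\noindent\indent Consider an admissible sequence. Passing to a subsequence, we assume that $\rho_i^n\rightharpoonup\rho_i$, $\uu_i^n\rightharpoonup\uu_i$, and that the weak limits marked below by a bar exist. The effective viscous fluxes are
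$$F_i^n=p_i(\rho_i^n)-\sum_j\nu_{ij}\dv\uu_j^n.$$
We need Lions' weak continuity property for the flux of one component and the density of another. In the unsteady case the usual commutator calculation leaves an extra term containing $\uu_i-\uu_j$ (see \cite[section 6]{survey}). We use instead compensated compactness in space and time, in the spirit of Murat and Tartar \cite{tartar}.

\head{Lemma 4.1.} {\it For $b$ as in $(A3)$, weakly in $L_1(Q)$,
\begin{equation}\label{conv}b(\rho_i^n)\uu_i^n\rightharpoonup\overline{b(\rho_i)}\,\uu_i,\qquad\rho_i^n\uu_i^n\otimes\uu_i^n\rightharpoonup\rho_i\uu_i\otimes\uu_i.\end{equation}
For every $b\in C[0,\infty)$ that is constant for large $z$, and for all $i,j$,
\begin{equation}\label{flux}\overline{b(\rho_j)F_i}=\overline{b(\rho_j)}\;\overline{F_i}\quad\text{almost everywhere in }Q.\end{equation}}

\head{Proof.} {\itshape Stage 1: the convective terms.} The sequence $\sqrt{\rho_i^n}\,\uu_i^n$ is bounded in $L_\infty(0,T;L_2)$ and in $L_2(0,T;L_{6\gamma/(\gamma+3)})$. Hence $\sqrt{\rho_i^n}(1+|\uu_i^n|)$ is bounded in $L_r(Q)$ for some $r>2$, and the products in \eqref{conv} are uniformly integrable.

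Both $b(\rho_i^n)$ and $\rho_i^n\uu_i^n$ are bounded in $L_\infty(0,T;L_{2\gamma/(\gamma+1)})$, and $2\gamma/(\gamma+1)>6/5$. On any cylinder $I\times\Omega'\Subset Q$ their time derivatives are bounded in $L_1(I;W_2^{-3}(\Omega'))$. By the Aubin--Lions--Simon lemma \cite{simon} they are precompact in $L_2(I;W_2^{-1}(\Omega'))$. Pairing with $\uu_i^n$ gives \eqref{conv}.

\stage{Stage 2: compactness of the inertial terms.} Decrease $s>1$ so that $s<4/3$ and $1/s\ge1/2+1/r$. Omitting the indices $i$ and $n$, we have for any $\vv\in C_0^\infty(Q)$
\begin{multline*}
\partial_t(\rho\uu)+\dv(\rho\uu\otimes\uu)=\big[\partial_t(\rho(\uu-\vv))+\dv(\rho(\uu-\vv)\otimes\uu)\big]\\
+\rho(\partial_t\vv+(\uu\cdot\nabla)\vv)+(\varepsilon\Delta\rho+h)\vv.
\end{multline*}
We consider this identity in the space $W_s^{-1}(Q)$ of distributions in all four variables. The last term tends to zero. The preceding one is bounded in $L_1(Q)$ and is therefore precompact. The norm of the bracket is at most $C\|\sqrt{\rho_i^n}(\uu_i^n-\vv)\|_{L_2(Q)}$, and by \eqref{conv}
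$$\lim_{n\to\infty}\int_Q\rho_i^n|\uu_i^n-\vv|^2=\int_Q\rho_i|\uu_i-\vv|^2\le C\|\uu_i-\vv\|^2_{L_2(0,T;L_6)}.$$
This is arbitrarily small for a suitable $\vv$. So the inertial terms form a precompact sequence in $W_s^{-1}(Q)$.

Now take the divergence of the equation in $(A4)$. The pressure and the viscous terms together give $\Delta F_i^n$, which is thus locally precompact in $W_s^{-2}$. For $\zeta\in C_0^\infty(Q)$ put $G^n=\zeta(F_i^n-\overline{F_i})$. The commutator of $\Delta$ and $\zeta$ has order one, and so
\begin{equation}\label{gn}G^n\rightharpoonup0\ \text{in }L_s(\RR^4),\qquad(1-\Delta)G^n\to0\ \text{in }W_s^{-2}(\RR^4).\end{equation}

\stage{Stage 3: proof of \eqref{flux}.} By uniform approximation we may assume that $b$ is smooth. The functions $B^n=\zeta b(\rho_j^n)$ are uniformly bounded. By \eqref{grad} and \eqref{ren}, $\partial_tB^n=\dv\boldsymbol w^n+\sigma^n$, with $\boldsymbol w^n$ bounded in $L_2(\RR^4)$ and $\sigma^n$ in $L_1(\RR^4)$. For $\eta>0$ let $\Lambda=1-\Delta-\eta^2\partial_t^2$. Then
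\begin{gather*}
\int G^nB^n=\int B^n\Lambda^{-1}(1-\Delta)G^n-\int G^nZ^n,\\
Z^n=\eta^2\partial_t^2\Lambda^{-1}B^n=\eta\,(\eta\partial_t\Lambda^{-1})(\dv\boldsymbol w^n+\sigma^n).
\end{gather*}
For fixed $\eta$, the first integral on the right tends to zero by \eqref{gn}.

Let $s'=s/(s-1)$. The operators $\eta^2\partial_t^2\Lambda^{-1}$, $\eta\partial_t\Lambda^{-1}\dv$ and $\eta\partial_t\Lambda^{-1}$ are bounded in $L_{2s'}$, $L_2$ and $L_1$, respectively. This follows from Mikhlin's theorem for the first two and from the integrability of the gradient of the Bessel kernel for the third. Rescaling $t$ shows that their norms do not depend on $\eta$. Thus $\|Z^n\|_{L_{2s'}(Q)}\le C$ and $\|Z^n\|_{L_1(Q)}\le C\eta$. By interpolation, $Z^n\to0$ in $L_{s'}(Q)$ as $\eta\to0$, uniformly in $n$. Hence $\int G^nB^n\to0$ for every $\zeta$, which proves \eqref{flux}. $\square$

\medskip
We can now remove $\varepsilon$ and $\delta$ simultaneously in the unsteady problem too. This avoids assuming \eqref{accr} for the exponent $\beta$.

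\head{Lemma 4.2.} {\it There are $\varepsilon_n,\delta_n\to0$ such that the solutions in Lemma 3.2 form an admissible sequence for the pressures $p_i$, with ${\mathbb E}_i^n=-\delta_n(\rho_i^n)^\beta{\mathbb I}$.}

\head{Proof.} Fix $\delta$ and let $\varepsilon\to0$ along a subsequence. By Lemmas 3.2 and 4.1, the weak limits $\rho_i,\uu_i$ satisfy \eqref{cont} and \eqref{mom} with $\overline{P_i}$ in place of $p_i(\rho_i)$, and they inherit the energy bounds. Choose $0<\theta<1/3$ with $\theta\le2/3-1/\gamma$, and let $b(z)=(1+z)^\theta$. Since $\rho_i\in L_2(Q)$, the DiPerna--Lions theory \cite{dl} gives $\DD_{\uu_i}b(\rho_i)=-\widehat b(\rho_i)\dv\uu_i$.

Test the limit momentum equation with $\pp=\zeta\nabla\Delta^{-1}b(\rho_i)$, where $0\le\zeta\in C_0^\infty(Q)$. This is allowed because $\overline{P_i}\in L_{1+1/\beta,{\rm loc}}$ and $\nabla\pp\in L_{\beta/\theta}$. Uniformly in $\delta$, the field $\pp$ is bounded in $L_\infty(0,T;W^1_{1/\theta})\subset L_\infty(Q)$, and $\partial_t\pp$ is bounded in $L_2(0,T;L_a)$ with $1/a=\theta+1/6$. These bounds pair with those of $\rho_i\uu_i\otimes\uu_i$ in $L_1(0,T;L_{3\gamma/(\gamma+3)})$ and of $\rho_i\uu_i$ in $L_2(0,T;L_{6\gamma/(\gamma+6)})$, since $\theta+1/\gamma+1/3\le1$. We obtain $\int_Q\zeta\overline{P_i}\,b(\rho_i)\le C(\zeta)$, independently of $\delta$.

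Apply \eqref{flux} with $j=i$ to $b_M=b\wedge M$. By concavity, $\overline{b_M(\rho_i)}\le b(\rho_i)$. The terms containing divergences are bounded in $L_1(Q)$ uniformly in $M$ and $\delta$, because $b_M^2\le1+z$. Therefore $\int_Q\zeta\,\overline{P_ib_M}\le C(\zeta)$. For fixed $\delta$, the products $P_i(\rho_i^\varepsilon)b(\rho_i^\varepsilon)$ are locally uniformly integrable, since $\theta<1$. Letting $M\to\infty$, we get
$$\limsup_{\varepsilon\to0}\int_Q\zeta P_i(\rho_i^\varepsilon)(1+\rho_i^\varepsilon)^\theta\le C(\zeta).$$

Take $\delta_n=1/n$ and cut-off functions $\zeta_l$ exhausting $Q$. Choose $\varepsilon_n\le1/n$ so that these integrals are at most $C(\zeta_l)+1$ for $l\le n$, and so that $\|\varepsilon_n\nabla\rho_i^n\|_{L_2(Q)}\le1/n$. Then $(\rho_i^n)^{\gamma+\theta}$ and $\delta_n(\rho_i^n)^{\beta+\theta}$ are bounded in $L_{1,{\rm loc}}(Q)$. This gives $(A2)$ and $(A4)$ with $s=1+\theta/\beta$. $\square$

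\section{Strong convergence of the densities}

\head{Theorem 5.1.} {\it Let $\gamma>3/2$, let \eqref{press}--\eqref{accr} hold, and let $(\rho_i^n,\uu_i^n)$ be an admissible sequence. Suppose that either
\begin{enumerate}
\item[$(a)$] the initial densities $\rho_{0i}^n$ converge strongly in $L_1(\Omega)$, or
\item[$(b)$] the sequence is steady and $p_i(z)=k_iz^\gamma$.
\end{enumerate}
Then, along a subsequence, all the densities $\rho_i^n$ converge strongly in $L_1(Q)$.}

\head{Proof.} We may assume that $(\rho_1^n,\dots,\rho_N^n)$ generates a Young measure, that is, a family of probability measures in $(z_1,\dots,z_N)\in[0,\infty)^N$ indexed by the points of $Q$. Let $\av{\cdot}$ and $\Var$ denote its mean and variance. Thus $\overline{b(\rho_i)}=\av{b(z_i)}$ whenever $b(\rho_i^n)$ is locally uniformly integrable, and likewise for functions of several densities. The initial densities generate a Young measure with mean $\av{\cdot}_0$, which defines the initial values of the quantities below. We put $q=1+1/\gamma$.

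\stage{Stage 1: the equations for the Young measure.} Take $j=i$ and $b=p_i\wedge M$ in \eqref{flux}. Since $b$ and $p_i-b$ are non-decreasing, their covariance is non-negative. Hence
\begin{multline*}
\int_Q\Var b(z_i)\le\int_Q\big(\av{bp_i}-\av b\av{p_i}\big)\\
=\lim_{n\to\infty}\sum_j\nu_{ij}\int_Q(b(\rho_i^n)-\av b)\dv\uu_j^n\le C\Big(\int_Q\Var b(z_i)\Big)^{1/2}.
\end{multline*}
By Fatou's lemma, $\Var p_i(z_i)\in L_1(Q)$. It follows from \eqref{press} that $|z-w|+|z^\gamma-w^\gamma|\le C(1+|p_i(z)-p_i(w)|)$. Setting
$$\xi_i=\dv\uu_i+\sum_ja_{ij}\big(p_j(z_j)-\av{p_j(z_j)}\big),$$
we therefore have
\begin{equation}\label{var}\Var z_i,\quad\Var z_i^\gamma,\quad\av{\xi_i^2}\ \in L_1(Q).\end{equation}

Multiplying the relations \eqref{flux} by $\mathbf A$ gives $\overline{b(\rho_i)\dv\uu_i}=\av{b(z_i)\xi_i}$ for continuous $b$ that are constant for large $z$. In stages 2--5 we fix $i$, omit it, and write $\DD=\DD_{\uu}$. The limit of \eqref{ren} is
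\begin{equation}\label{ym}\DD\av b=-\av{\widehat b\,\xi}-\sigma_b.\end{equation}
Here $\sigma_b$ is a measure, non-negative if $b$ is convex. By \eqref{grad}, its total variation is at most $C\sup_z(1+z)^{1/2}|b''(z)|$. Approximation in $C^1$ shows that
\begin{equation}\label{ymc}\DD\av b\le-\av{\widehat b\,\xi}\end{equation}
for every convex $b\in C^1[0,\infty)$ that is constant for large $z$.

\stage{Stage 2: renormalization.} We use the DiPerna--Lions chain rule in the following form. Let $B=(B_1,\dots,B_k)$ and its initial value be bounded, and let $\DD B_l=g_l-\sigma_l$, where $g_l\in L_1(Q)$ and $\sigma_l$ are Radon measures. Then, for $\Theta\in C^1(\RR^k)$,
\begin{equation}\label{chain}
\DD\Theta(B)=\nabla\Theta(B)\cdot g+\big(\Theta(B)-B\cdot\nabla\Theta(B)\big)\dv\uu-\sigma,
\end{equation}
where $|\sigma|\le\sup|\nabla\Theta|\sum_l|\sigma_l|$, and $\sigma\ge0$ if all $\sigma_l$ and $\partial_l\Theta$ are non-negative. To see this, mollify the equations in $x$ and then in $t$, multiply by $\nabla\Theta$ at the mollified $B$, and remove the mollifications in the reverse order. The spatial commutators tend to zero in $L_{1,{\rm loc}}$ because $\uu\in L_2(0,T;W^1_2(\RR^3))$ \cite[Lemma II.1]{dl}.

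We next show that $\rho=\av z$ is a renormalized solution. This is Feireisl's argument \cite{feir}, written in terms of variances (compare \cite{lz}). Let $T_M(z)=MT_1(z/M)$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$, and $T_1(z)=2$ for $z\ge3$. Let $\Theta\in C^1$ be constant on $[L,\infty)$, and put $B=\av{T_M}$ with $M\ge2L+1$. By \eqref{ym} and \eqref{chain},
$$\DD\Theta(B)=-\Theta'(B)\av{\widehat T_M\xi}-\widehat\Theta(B)\dv\uu-\sigma,$$
and the total variation of $\sigma$ is at most $CM^{-1/2}$. The function $\widehat T_M$ vanishes for $z\le M$. Where $B\le L$ and $z>M$, we have $|\widehat T_M|\le T_M\le2(T_M-B)$. Since $\Var T_M\le\Var z$,
$$|\Theta'(B)\av{\widehat T_M\xi}|\le C(\Var z)^{1/2}\av{\xi^2\mathbf 1_{z>M}}^{1/2},$$
which tends to zero in $L_1(Q)$ as $M\to\infty$ by \eqref{var}. Thus
\begin{equation}\label{renlim}\DD\Theta(\rho)=-\widehat\Theta(\rho)\dv\uu.\end{equation}

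\stage{Stage 3: the oscillation functional.} For $z\ge0$ and $r>0$ put
$$\psi(z,r)=(z^\gamma-r^\gamma)^{[1/\gamma]},\qquad\Phi(z,r)=\int_r^z\psi(z,w)\,\frac{dw}w,$$
and let $\psi(z,0)=z$, $\Phi(0,0)=0$. The function $\Phi$ is non-negative, vanishes only for $z=r$, and is homogeneous of degree one. Differentiation and Euler's identity give
\begin{equation}\label{euler}r\Phi_r=-\psi,\qquad z\Phi_z-\Phi=\psi.\end{equation}
Thus $\Phi_{zz}=z^{\gamma-2}|z^\gamma-r^\gamma|^{1/\gamma-1}$ is positive and locally integrable on $[0,\infty)$, so $\Phi(\cdot,r)$ is convex and belongs to $C^1[0,\infty)$. We shall use the inequalities
\begin{gather}
\Phi(z,r)\le r+z(\ln(z/r))_+,\label{ph1}\\
\frac{(r^\gamma-z^\gamma)_+^q}{(\gamma+1)r^\gamma}\le\Phi(z,r)\le\frac{|z^\gamma-r^\gamma|^q}{r^\gamma},\label{ph2}\\
|z\wedge L-r\wedge L|^q\le qL^{1/\gamma}\Phi(z,r).\label{ph3}
\end{gather}
The first follows from $|\psi(z,w)|\le\max\{z,w\}$. Replacing $1/w$ by $w^{\gamma-1}/r^\gamma$ in the integral gives the lower bound in \eqref{ph2}, and the upper bound when $z\ge r$. When $z<r$, we have $\Phi\le(r-z)(1-(z/r)^\gamma)^{1/\gamma}\le r(1-(z/r)^\gamma)^q$. To get \eqref{ph3}, integrate the inequality $|\psi(z,w)|/w\ge(|z-w|/w)^{1/\gamma}$ between $z\wedge L$ and $r\wedge L$.

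At almost every point of $Q$, the function $r\mapsto\av{\psi(z,r)}$ decreases continuously and strictly from $\rho$ to $-\infty$. Let $m\ge0$ be its zero:
\begin{equation}\label{mean}\av{\psi(z,m)}=0.\end{equation}
We have $m=0$ only if $z=0$ almost surely. If $m>0$, then by \eqref{euler} it is the unique minimum point of $r\mapsto\av{\Phi(z,r)}$. We define
$$\FF=\inf_{r>0}\av{\Phi(z,r)}=\av{\Phi(z,m)},\qquad\FF_0=\inf_{r>0}\av{\Phi(z,r)}_0.$$
Both are integrable by \eqref{ph1} with $r=1$. In stages 4 and 5 we prove that
\begin{equation}\label{key}
-\int_Q\phi'\FF+\int_Q\phi\,\av{\psi(z,m)\,\xi}\le\phi(0)\int_\Omega\FF_0
\end{equation}
for every non-negative $\phi\in C^1[0,T]$ with $\phi(T)=0$.

\stage{Stage 4: the minimum of finitely many truncations.} For $K\in{\mathbb N}$ let $R_K$ consist of $K$ and of all $r\in(0,K)$ with $Kr^\gamma\in{\mathbb N}$. For $0<r\le K$ put
$$b_r(z)=\Phi(z\wedge K,r)+\alpha_r(z-K)_+,\qquad\alpha_r=\Phi_z(K,r)=\Phi_z(K/r,1).$$
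These functions are convex, $0\le b_r\le\Phi(\cdot,r)$, and $\widehat b_r=\psi(z\wedge K,r)$. The slope $\alpha_r$ decreases strictly to $\alpha_K=0$, and $b_K\le K$.

The means $\av{b_r}$ need not be bounded, so we replace them by
$$B_r=\av{b_r-\alpha_rz}+\alpha_rT_L(\rho),\qquad r\in R_K.$$
By \eqref{ymc} and \eqref{renlim},
\begin{equation}\label{br}\DD B_r\le-\av{\psi(z\wedge K,r)\xi}-\alpha_r\widehat T_L(\rho)\dv\uu.\end{equation}
Choose $L$ so large that $\alpha_rL-\sup_z|b_r-\alpha_rz|>K$ for all $r\in R_K\setminus\{K\}$. Where $\rho\le L$, we have $B_r=\av{b_r}$ and $\widehat T_L(\rho)=0$. Where $\rho>L$, both $B_r$ and $\av{b_r}$ attain their minimum over $R_K$ only at $r=K$, and there they coincide. So the two families always have the same minimum, which we denote by $\FF^K$, and the same minimum points. At these points the last term of \eqref{br} vanishes. Their initial values likewise have the same minimum $\FF_0^K$.

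Apply \eqref{chain} with $\Theta(B)=-\eta\ln\sum_re^{-B_r/\eta}$. The derivatives $\pi_r=\partial_r\Theta$ are positive and add up to one, and $\Theta-B\cdot\nabla\Theta=\eta\sum_r\pi_r\ln\pi_r$. As $\eta\to0$, this expression tends to zero uniformly, $\Theta$ tends uniformly to $\min_rB_r$, and $\pi_r\to0$ unless $r$ is a minimum point. Testing with $\phi(t)$, we obtain
\begin{equation}\label{keyK}
-\int_Q\phi'\FF^K+\int_Q\phi\,\av{\psi(z\wedge K,r_K)\,\xi}\le\phi(0)\int_\Omega\FF_0^K.
\end{equation}
Here $r_K(t,x)\in R_K$ is a measurable choice, among the minimum points, of one at which the right-hand side of \eqref{br} is largest.

\stage{Stage 5: removal of the truncation.} Put $Y=\av{z^\gamma}$ and $\omega=1+(\Var z^\gamma)^{1/2}\in L_2(Q)$. We claim that
\begin{equation}\label{loc}|r_K^\gamma-Y\wedge K^\gamma|\le C(\gamma)\,\omega.\end{equation}

For the upper bound, suppose that $r_K^\gamma=Y+\tau\omega$ with $\tau\ge1$. Then $R_K$ contains a point $r_*$ with $Y+\omega\le r_*^\gamma\le Y+2\omega$. By \eqref{ph2}, Jensen's inequality and $q<2$,
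$$\frac{(\tau\omega)^q}{(\gamma+1)\,\tau(Y+\omega)}\le\av{b_{r_K}}\le\av{b_{r_*}}\le\frac{(3\omega)^q}{Y+\omega}.$$
Hence $\tau\le C(\gamma)$. Together with $r_K\le K$, this gives the upper bound.

For the lower bound, let $m_K\in[0,K]$ be the zero of $r\mapsto\av{\psi(z\wedge K,r)}$. By \eqref{euler} and the monotonicity of $\alpha_r$, the function $r\mapsto\av{b_r}$ decreases strictly on $(0,m_K]$. Therefore
\begin{equation}\label{low}r_K^\gamma\ge m_K^\gamma-1/K.\end{equation}
Since $|a^{[1/\gamma]}-b^{[1/\gamma]}|\le2|a-b|^{1/\gamma}$, the definition of $m_K$ gives
$$|Y\wedge K^\gamma-m_K^\gamma|^{1/\gamma}\le2\av{|z^\gamma-Y|^{1/\gamma}}\le2\omega^{1/\gamma}.$$
This proves \eqref{loc}.

Next, $r_K\to m$ and $\FF^K\to\FF$ almost everywhere. If $m=0$, this is clear because $\av{b_r}=r$. If $m>0$, then $m_K\to m$, so \eqref{loc} and \eqref{low} keep $r_K$ in a compact subset of $(0,\infty)$. On such subsets $\av{b_r}\to\av{\Phi(z,r)}$ uniformly by \eqref{ph1}, and $R_K$ becomes dense. The assertion follows from the uniqueness of the minimum point $m$.

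By \eqref{loc}, $|\psi(z\wedge K,r_K)|\le|z^\gamma-Y|+C\omega$. In view of \eqref{var}, this majorant and $\xi$ are square integrable with respect to the Young measure and $dx\,dt$. Also $\FF^K\le\av{\Phi(z,1)}$ and $\FF_0^K\le\av{\Phi(z,1)}_0$, since $1\in R_K$. Finally, $\limsup\FF_0^K\le\FF_0$ because $b_r\le\Phi(\cdot,r)$. Dominated convergence and Fatou's lemma now turn \eqref{keyK} into \eqref{key}.

\stage{Stage 6: summation over the components.} Restore the index $i$ and put
$$y_j=k_j(z_j^\gamma-m_j^\gamma),\qquad e_j=p_j(z_j)-p_j(m_j)-y_j.$$
By \eqref{mean}, the value of $\av{\psi(z_i,m_i)\xi_i}$ does not change if a function of $(t,x)$ alone is added to $\xi_i$. We may therefore discard $\dv\uu_i$ and replace $\av{p_j(z_j)}$ by $p_j(m_j)$. This gives
\begin{equation}\label{cancel}
\sum_ic_ik_i^{1/\gamma}\av{\psi(z_i,m_i)\xi_i}=\Big\langle\sum_{i,j}c_ia_{ij}\,y_i^{[1/\gamma]}(y_j+e_j)\Big\rangle.
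\end{equation}
By \eqref{accr} and homogeneity, the part without $e_j$ is at least $2\kappa\av{|y|^q}$ for some $\kappa>0$. By \eqref{press} and \eqref{ph3}, for every $\eta>0$ there are $L$, $C$ and $C'$ such that, almost surely,
$$|e_j|\le\eta|y_j|+C|z_j\wedge L-m_j\wedge L|\le\eta|y_j|+C'\Phi(z_j,m_j)^{1/q}.$$
Let ${\mathcal E}=\sum_ic_ik_i^{1/\gamma}\FF_i$, with initial value ${\mathcal E}_0$. For small $\eta$, Young's inequality shows that \eqref{cancel} is at least $\kappa\av{|y|^q}-C_*{\mathcal E}$. If $p_j=k_jz^\gamma$ for all $j$, then $e_j=0$ and $C_*=0$. Adding the inequalities \eqref{key}, we arrive at
$$-\int_Q(\phi'+C_*\phi)\,{\mathcal E}+\kappa\int_Q\phi\,\av{|y|^q}\le\phi(0)\int_\Omega{\mathcal E}_0.$$

Take $\phi=(T-t)e^{-C_*t}$. In case $(a)$ we have ${\mathcal E}_0=0$, and the first term is non-negative. In case $(b)$ we have $C_*=0$ and ${\mathcal E}={\mathcal E}_0$, so the first term equals the right-hand side. In both cases $\av{|y|^q}=0$ almost everywhere. The Young measure is thus a Dirac mass, so the densities converge in measure, and hence in $L_1(Q)$. $\square$

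\section{Passage to the limit and proofs of Theorems 2.3 and 2.4}

\head{Proof of Theorem 2.3.} Apply Theorem 5.1$(a)$ to the sequence in Lemma 4.2. Along a subsequence, $\rho_i^n\to\rho_i$ almost everywhere. Property $({\mathcal U}1)$ follows from \eqref{ym} with $b(z)=z$ and from \eqref{renlim}.

By $(A2)$ and Lemma 4.2, $P_i(\rho_i^n)\to p_i(\rho_i)$ in $L_{1,{\rm loc}}(Q)$. Since the pressures are bounded in $L_\infty(0,T;L_1)$, this convergence holds on compact subsets of $[0,T)\times\Omega$. The inertial terms and the forces converge by \eqref{conv}, and $\varepsilon_n(\nabla\rho_i^n\cdot\nabla)\uu_i^n\to0$ in $L_1(Q)$. The initial momenta converge in $L_1(\Omega)$, and the remaining terms are linear. This gives $({\mathcal U}2)$.

To obtain $({\mathcal U}3)$, integrate the approximate energy inequality against a non-negative function of $t$. The initial energies converge to $E_0$. We pass to the limit using \eqref{conv} for the kinetic energy and the work of the forces, Fatou's lemma for $H_{i\delta}\ge H_i$, and the weak lower semicontinuity of ${\mathcal A}$. $\square$

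\head{Proof of Theorem 2.4.} Apply Theorem 5.1$(b)$ to the sequence in Lemma 3.3. The densities converge in $L_1(\Omega)$ and are bounded in $L_{6\gamma/5}(\Omega)$. Hence the masses are preserved and the pressures converge in $L_1(\Omega)$. The convective terms converge by \eqref{conv}, and the regularizing terms in \eqref{conts} and \eqref{moms} vanish in the limit by Lemma 3.3. $\square$

\section{Oscillations for other pressure laws (proof of Proposition 2.5)}

\stage{Stage 1: an unstable periodic system.} Let $g_i(z)=z^2p_i'(z)$. There are positive vectors $r,r'\in\RR^2$ and $Z>0$ such that $g_i(r_i')=Zg_i(r_i)$ for $i=1,2$, while $\chi=r_1r_2'/(r_2r_1')$ is as large as we please. For $p_i=z^{\gamma_i}$, take $r_i=1$ and $r_i'=Z^{1/(\gamma_i+1)}$ with $Z$ large or small. For $p_i=z^\gamma+z$, consider the curve $g_1(z_1)=\varkappa g_2(z_2)$ with $\varkappa$ large. On it, $z_1/z_2$ tends to $\varkappa^{1/2}$ at the origin and to $\varkappa^{1/(\gamma+1)}$ at infinity, and we take $r$ and $r'$ near these two ends.

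Let $R(x)$ have period $\ell=1+1/Z$, with $R=r$ on $(0,1)$ and $R=r'$ on $(1,\ell)$. Put $U_i=g_i(r_i)/R_i$. For $\eta\ge0$, let $\Pi(\eta)$ be the monodromy matrix of the system
\begin{equation}\label{ode}U_i\sigma_i'=-\sum_ja_{ij}R_jp_j'(R_j)\sigma_j-\eta\sigma_i.\end{equation}
For $\eta=0$ this reads $\sigma'=-\mathbf U^{-1}\mathbf A\mathbf U\sigma$ on the first interval and $\sigma'=-Z\mathbf U^{-1}\mathbf A\mathbf U\sigma$ on the second, where $\mathbf U=\operatorname{diag}(U_1,U_2)$. With $\{E_{ij}\}=e^{-\mathbf A}$ we find
$$\operatorname{tr}\Pi(0)=E_{11}^2+E_{22}^2+E_{12}E_{21}(\chi+\chi^{-1}).$$
Since $a_{12}a_{21}>0$, we have $E_{12}E_{21}>0$. Thus $\operatorname{tr}\Pi(0)>2$ for large $\chi$. This inequality persists when we replace $R$ by a close mollification, keeping $U_i=g_i(r_i)/R_i$, and we do so.

By Liouville's formula, $0<\det\Pi(\eta)<1$. The analytic function $D(\eta)=\det(I-\Pi(\eta))$ is therefore negative at $\eta=0$, and it tends to $1$ as $\eta\to\infty$. It has finitely many positive zeros. Let $\eta_*>0$ be the largest one at which it changes sign.

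\stage{Stage 2: bifurcation.} Regarding $x$ as time, consider the parabolic system
\begin{equation}\label{cell}
\begin{gathered}
\partial_xv_i+\partial_y(v_iw_i)=\frac\eta{U_i}\,\partial_y^2v_i,\\
U_i\partial_yw_i=\sum_ja_{ij}\Big(p_j(R_jv_j)-\frac1{2\pi}\int_0^{2\pi}p_j(R_jv_j)\,dy\Big),\quad w_i|_{y=0}=0,
\end{gathered}
\end{equation}
for functions $v_i$ that are even and $2\pi$-periodic in $y$ and have mean one. This class is invariant. Near the solution $v\equiv1$, the nonlinearity is a smooth map from $W^1_2$ to $L_2$. For $\eta$ near $\eta_*$, the period map $v(0,\cdot)\mapsto v(\ell,\cdot)$ is therefore defined in a $W^1_2$-neighbourhood of $1$, is differentiable in $v$, and is completely continuous in $(v,\eta)$.

Linearization at $v\equiv1$ gives \eqref{ode} for the coefficients of $\cos ky$, $k\ge1$, with $\eta k^2$ in place of $\eta$. For $\eta\ne\eta_*$ close to $\eta_*$, the Leray--Schauder index of this fixed point is thus
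$$\prod_{k\ge1}\operatorname{sgn}D(\eta k^2)=\operatorname{sgn}D(\eta).$$
It changes at $\eta_*$. By the homotopy invariance of the degree (Krasnosel'skii's bifurcation argument \cite{kras}), for some $\eta>0$ there is a fixed point close to $1$ and different from it. It gives a positive $\ell$-periodic solution of \eqref{cell} that depends on $y$. This solution is smooth by parabolic regularity.

\stage{Stage 3: the oscillating sequence.} On the torus with periods $\ell,2\pi,2\pi$ put $\varepsilon_n=\eta/n^2$ and
$$\rho_i^n=R_i(x_1)\,v_i(x_1,nx_2),\qquad\uu_i^n=U_i(x_1)\big(1,\ n^{-1}w_i(x_1,nx_2),\ 0\big).$$
Since $R_iU_i$ is constant, \eqref{cell} gives $\dv(\rho_i^n\uu_i^n)=\varepsilon_n\partial_2^2\rho_i^n$. So we take $h_i^n=-\varepsilon_n\partial_1^2\rho_i^n$. The gradients of the velocities and the convective terms are uniformly bounded. Moreover,
$$\nabla p_i(\rho_i^n)+\sum_jL_{ij}\uu_j^n=n\,\partial_y\Big(p_i(R_iv_i)-\sum_j\nu_{ij}U_j\partial_yw_j\Big)\boldsymbol e_2+O(1),$$
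and the first term on the right vanishes by \eqref{cell}. The steady equations \eqref{mom} thus hold with uniformly bounded forces $\ff_i^n$. The other bounds are immediate. Finally, $\rho_i^n\rightharpoonup R_i$, whereas $\sum_i\int|\rho_i^n-R_i|$ has a positive limit. $\square$

\end{document}
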